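\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Online embedding into $\ell_\infty$ and into the line: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Newman and Rabinovich proved that every $n$-point metric embeds online into
$\ell_\infty$ with distortion $1+\epsilon$, in dimension
$2^{O(n\log n)}(1+1/\epsilon)^n$. We give a self-contained proof of about a page,
which also lowers the dimension to $(7+4/\epsilon)^{n-1}$. We show that dimension
$\frac12(8\epsilon)^{-(n-3)}$ is necessary, and give a short proof of the exponential
upper bound on online embedding into the line.
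\end{abstract}

\section{Introduction}
One of the oldest facts about metric embeddings, due to Fr\'echet~\cite{Fr}, is that a
finite metric space $(X,d)$ is isometric to a subset of $\ell_\infty^{|X|}$: take the
functions $d(\cdot,a)$, $a\in X$, as coordinates. This requires seeing all of $X$,
since the image of each point records its distances to all the others.

In the {\em online} setting, an adversary exposes the points $x_1,\ldots,x_n$ in turn,
revealing with $x_t$ its distances to $X^{t-1}=\{x_1,\ldots,x_{t-1}\}$. The algorithm
must then fix the image $\Phi(x_t)$ for good. The {\em expansion} and the
{\em contraction} of $\Phi$ are, respectively,
\[
\max_{x\neq y}\frac{\|\Phi(x)-\Phi(y)\|}{d(x,y)}
\qquad\mbox{and}\qquad
\max_{x\neq y}\frac{d(x,y)}{\|\Phi(x)-\Phi(y)\|}\,,
\]
and its {\em distortion} is their product. A map of expansion at most $1$ is called
$1$-Lip. All our algorithms are deterministic and their guarantees hold for every
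input, so the adversary may be adaptive. The purpose of this paper is to show that an
approximate online version of Fr\'echet's theorem has a very short proof.

\subsection{Previous Work}
Indyk, Magen, Sidiropoulos and Zouzias~\cite{IMSZ}, followed by Bartal, Fandina and
Umboh~\cite{BFU}, studied probabilistic online embeddings, with bounds depending on the
aspect ratio of the input.

The work closest to ours is that of Newman and Rabinovich~\cite{NR}, on deterministic
embeddings. Its Theorem~5.1 states that for $\epsilon\in(0,1]$, distortion $1+\epsilon$
is attainable in $\ell_\infty^r$ with $r=2^{O(n\log n)}(1+1/\epsilon)^n$. The algorithm
branches over many Lipschitz extensions to each new point, drawing the values from a
union of grids, one for every earlier point. The analysis approximates an arbitrary
$1$-Lip function by one of the branches. It uses an order-preserving rounding, and a
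sequence of cases that are reduced to one another by truncating, expanding and folding
the function. We know of no other proof of this theorem. The same paper shows that four
points already require dimension $\Omega(1/\epsilon)$, and that every metric embeds
online into the line with distortion $O(n4^n)$.

Later, Bhore, Filtser and T\'oth~\cite{BFT} obtained distortion $O(\sqrt n\log n)$ in
$\ell_2$, and Licht, Newman and Rabinovich~\cite{LNR} studied embeddings of special
classes of metrics into Euclidean spaces of constant dimension.

\subsection{Our Results}
\begin{enumerate}
\item {\bf Into $\ell_\infty$.} We prove Theorem~5.1 of~\cite{NR}, with the smaller
dimension $(7+4/\epsilon)^{n-1}$. From~\cite{NR} we keep the idea of letting the
coordinates branch over Lipschitz extensions. The interval of possible extensions is the
classical one of McShane~\cite{Mc} and Whitney~\cite{Wh}. What is new is that we cut
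this interval into equal parts, and that we do not approximate any prescribed function.
To separate $a$ from $b$, it is enough to keep one coordinate between two barriers, a
shift of $d(\cdot,a)$ from above and a shift of $-d(\cdot,b)$ from below. The gap
between the barriers grows with the distance from $a$ and $b$, which takes care of all
scales at once.

\item {\bf Distortion and dimension.} Distortion $1+\epsilon$ requires dimension
$\frac12(8\epsilon)^{-(n-3)}$. This extends the four-point bound of~\cite{NR} to all
$n$, and shows that for small $\epsilon$ the simple procedure is close to optimal.

\item {\bf Into the line.} We reprove the other main upper bound of~\cite{NR}, its
Theorem~4.1, with distortion $4^n$ in place of $O(n4^n)$. The analysis of the
contraction becomes a single use of the pigeonhole principle.
\end{enumerate}
The three proofs are independent of each other, and use no outside results.

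\medskip\noindent
{\bf Open questions:} What is the best distortion attainable online in $\ell_\infty$ of
dimension polynomial in $n$? What is the right base of the exponent for the line? By
the lower bound for trees in~\cite{NR}, it lies between $\sqrt2$ and $4$.

\section{Online embedding into $\ell_\infty$ with $(1+\epsilon)$ distortion}
This section contains the main theorem and a nearly matching lower bound. As
in~\cite{NR}, the algorithm is given $n$ and $\epsilon$, which determine the host space,
and is told nothing in advance about the metric.

\begin{theorem}\label{th:main}
For every $\epsilon>0$ and $n$, there is a deterministic online algorithm that maps any
$n$-point metric space $(X,d)$ into $\ell_\infty^r$, where
$r\le(7+4/\epsilon)^{n-1}\le 7^n(1+1/\epsilon)^n$, so that
\[
\frac{d(x,y)}{1+\epsilon}~\le~\|\Phi(x)-\Phi(y)\|_\infty~\le~d(x,y)
\qquad\mbox{for all } x,y\in X.
\]
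\end{theorem}

\begin{theorem}\label{th:lower}
Let $n\ge4$ and $\epsilon>0$. If a deterministic online algorithm embeds all $n$-point
metrics into $\ell_\infty^r$ with distortion at most $1+\epsilon$, then
$r\ge\frac12(8\epsilon)^{-(n-3)}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:main}: The procedure and its analysis}
Set $m=\lceil 2+2/\epsilon\rceil$ and $\delta=2/m$. Then $\delta<1$ and
$1-\delta\ge1/(1+\epsilon)$.

\subsubsection{The extension to a new point}
Suppose that $\varphi:X^{t-1}\to\R$ is $1$-Lip, and that $x=x_t$ is exposed. Let
\begin{equation}\label{eq:LR}
L=\max_{y\in X^{t-1}}\big(\varphi(y)-d(x,y)\big),\qquad
R=\min_{y\in X^{t-1}}\big(\varphi(y)+d(x,y)\big).
\end{equation}
Since $\varphi(y)-\varphi(y')\le d(y,y')\le d(x,y)+d(x,y')$, we have $L\le R$. Any
choice of $\varphi(x)$ in $[L,R]$ keeps $\varphi$ $1$-Lip, directly by~(\ref{eq:LR}).

\begin{definition}\label{def:proc}
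The embedding $\Phi$ has one coordinate $\varphi$ for each string
$(j_2,\ldots,j_n)\in\{0,1,\ldots,2m\}^{n-1}$. This coordinate sets $\varphi(x_1)=0$,
and when $x_t$ is exposed, $t\ge2$, it computes its own $L$ and $R$
from~(\ref{eq:LR}) and sets
\[
\varphi(x_t)=L+j_t\,h,\qquad\mbox{where}\quad h=\frac{R-L}{2m}\,.
\]
\end{definition}
The procedure is online, and every coordinate is $1$-Lip.

\subsubsection{The barrier property}
\begin{lemma}\label{lm:barrier}
For any two distinct points $a,b\in X$, some coordinate $\varphi$ satisfies
$|\varphi(b)-\varphi(a)|\ge(1-\delta)\,d(a,b)$.
\end{lemma}
\begin{proof}
Let $D=d(a,b)$, and let $c$ be the first exposed point at distance at most $D$ from $a$
or from $b$. By symmetry, assume that $d(c,a)\le D$. Define two $1$-Lip functions on $X$,
\[
u(x)=d(x,a)-d(c,a),\qquad l(x)=(1-\delta)D-d(x,b)-d(c,a).
\]
Since $l(b)-u(a)=(1-\delta)D$, it suffices to find a coordinate with
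$l\le\varphi\le u$. All strings are present in $\Phi$, so we may choose
$j_2,j_3,\ldots$ one after another, with full knowledge of $(X,d)$.

\medskip\noindent
{\em Up to and including $c$,} choose $j_t=m$, the midpoint of $[L,R]$. As long as
$\varphi$ vanishes we have $L=-R$, so all these points get the value $0$. This value
lies between the barriers. Indeed, $u(c)=0$, and $l(c)\le0$ by the triangle inequality.
A point $x$ exposed before $c$ has $d(x,a)>D\ge d(c,a)$ and $d(x,b)>D$, and so
$l(x)<0<u(x)$.

\medskip\noindent
{\em After $c$,} consider $x=x_t$, assuming that $l\le\varphi\le u$ on $X^{t-1}$. For
every $y\in X^{t-1}$,
\[
\varphi(y)-d(x,y)\le u(y)-d(x,y)\le u(x),\qquad
\varphi(y)+d(x,y)\ge l(y)+d(x,y)\ge l(x).
\]
Hence $L\le u(x)$ and $R\ge l(x)$. Next, let $s=d(x,a)+d(x,b)$, and note that $s\ge D$.
Taking $y=c$ in~(\ref{eq:LR}) gives $R-L\le2d(x,c)$, and therefore
\[
h~\le~\frac{d(x,c)}{m}~\le~\frac{d(x,a)+D}{m}~\le~\delta s
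~\le~s-(1-\delta)D~=~u(x)-l(x).
\]
Choose the least $j_t\in\{0,\ldots,2m\}$ with $L+j_th\ge l(x)$; it exists because
$R\ge l(x)$. If $j_t=0$, then $\varphi(x)=L\le u(x)$. If $j_t>0$, then by minimality
$\varphi(x)<l(x)+h\le u(x)$. Either way, $l(x)\le\varphi(x)\le u(x)$.
\end{proof}

\subsubsection{The conclusion}
The map $\Phi$ is $1$-Lip because its coordinates are. By Lemma~\ref{lm:barrier}, its
contraction is at most $1/(1-\delta)\le1+\epsilon$. Its dimension is $(2m+1)^{n-1}$,
and $2m+1\le7+4/\epsilon$. This proves Theorem~\ref{th:main}. \qed

\subsection{The Lower Bound}
As in the four-point argument of~\cite{NR}, the adversary saves for the end a pair of
points that no coordinate is prepared to separate.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $k=n-3$. The adversary begins with points $y_0,\ldots,y_k$ at pairwise distances
$2$. Their images are now fixed and distinct; scale the host space so that
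$\|\Phi(y_0)-\Phi(y_1)\|_\infty=2$. For any
$\alpha=(\alpha_1,\ldots,\alpha_k)\in[0,1]^k$, and with $\alpha_0=0$, the adversary
may finish with two points $a,b$ such that
\[
d(a,y_i)=1+\alpha_i,\qquad d(b,y_i)=2-\alpha_i,\qquad d(a,b)=3.
\]
This is a metric, since the triangles $a,y_i,b$ are tight, and all other triangles have
their sides in $[1,2]$.

Let $\lambda$ be the expansion of $\Phi$ on this input. The pair $y_0,y_1$ shows that
$1\le\lambda\le1+\epsilon$. The pair $a,b$ shows that some $\varphi$, which is a
coordinate of $\Phi$ or its negative, has
$\varphi(b)-\varphi(a)\ge3\lambda/(1+\epsilon)\ge3\lambda-3\epsilon$. Together with
$\varphi(b)-\varphi(y_i)\le\lambda(2-\alpha_i)$ and
$\varphi(y_i)-\varphi(a)\le\lambda(1+\alpha_i)$, this gives
\[
\lambda(1+\alpha_i)-3\epsilon~\le~\varphi(y_i)-\varphi(a)~\le~\lambda(1+\alpha_i),
\qquad i=0,\ldots,k.
\]
Comparing with $i=0$, and using $|\lambda\alpha_i-\alpha_i|\le\epsilon$, we get
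$|\varphi(y_i)-\varphi(y_0)-\alpha_i|\le4\epsilon$ for all $i$.

The $2r$ vectors $\big(\varphi(y_i)-\varphi(y_0)\big)_{i=1}^k$, one for each signed
coordinate, were fixed before $\alpha$ was chosen. So the cubes of side $8\epsilon$
centered at them cover $[0,1]^k$, and by volume, $2r(8\epsilon)^k\ge1$.
\end{proof}

\section{Online embedding into the line}
As in~\cite{NR}, we place each point to the right of its nearest earlier neighbor, and
we bound the expansion by the recursion used there. The difference is in the choice of
the offset, which lets us maintain the bound on the contraction as an invariant.

\begin{theorem}\label{th:line}
There is a deterministic online algorithm, which does not need to know $n$, that embeds
any $n$-point metric space into the line with contraction at most $2^n$ and expansion at
most $2^n$. In particular, the distortion is at most $4^n$.
\end{theorem}
\begin{proof}
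Set $\phi(x_1)=0$. We maintain that after stage $t$,
\begin{equation}\label{eq:inv}
|\phi(y)-\phi(y')|\ge2^{-t}d(y,y')\qquad\mbox{for all } y,y'\in X^t.
\end{equation}
Let $x=x_t$, $t\ge2$. Let $z$ be a point of $X^{t-1}$ nearest to $x$, and let
$\rho=2^{-t}d(x,z)$. The candidates for $\phi(x)$ are
\[
\phi(z)+w_j,\qquad\mbox{where}\quad w_j=(3^j-2)\rho,\quad j=1,\ldots,t-1.
\]
Say that $y\in X^{t-1}$ {\em blocks} $j$ if $|\phi(z)+w_j-\phi(y)|<2^{-t}d(x,y)$.

\begin{claim}\label{cl:block}
Each $y\in X^{t-1}$ blocks at most one index, and $z$ blocks none.
\end{claim}
\begin{proof}
Let $v=|\phi(y)-\phi(z)|$. If $y$ blocks $j$, then by~(\ref{eq:inv}) for stage $t-1$,
\[
|w_j-v|~\le~|\phi(z)+w_j-\phi(y)|~<~2^{-t}\big(d(x,z)+d(z,y)\big)~\le~\rho+v/2.
\]
Equivalently, $\rho+v/2<3^j\rho<3(\rho+v/2)$. At most one $j\ge1$ satisfies this, and
none does when $v=0$.
\end{proof}

\noindent
{\em \underline{The contraction:}} By Claim~\ref{cl:block}, at most $t-2$ of the $t-1$
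indices are blocked. Set $\phi(x)=\phi(z)+w_j$ for the least unblocked $j$.
Then~(\ref{eq:inv}) holds for the new pairs by this choice, and for the old pairs by
induction.

\medskip\noindent
{\em \underline{The expansion:}} Let $\gamma_t$ be the expansion on $X^t$, with
$\gamma_1=0$. For $y\in X^{t-1}$ we have $d(x,z)\le d(x,y)$, and hence
$d(z,y)\le2d(x,y)$. Thus
\[
|\phi(x)-\phi(y)|~\le~w_j+\gamma_{t-1}d(z,y)
~\le~\big(3^{t-1}2^{-t}+2\gamma_{t-1}\big)\,d(x,y).
\]
It follows that $\gamma_t/2^t\le\gamma_{t-1}/2^{t-1}+3^{t-1}/4^t$, and so
$\gamma_n/2^n\le\sum_{t\ge2}3^{t-1}/4^t=3/4$.
\end{proof}

\section{Remarks on the knowledge of $n$}
In Definition~\ref{def:proc}, the parameter $m$ does not depend on $n$, and
$\varphi(x_t)$ depends only on the symbols $j_2,\ldots,j_t$ of the string. So $n$ serves
only to fix the dimension. If the coordinates are indexed by infinite strings, the same
procedure embeds any sequence of points, of unknown length, with distortion at most
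$1+\epsilon$. For every $t$, the images of the first $t$ points then lie in a subspace
isometric to $\ell_\infty^{(2m+1)^{t-1}}$.

\end{document}
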